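\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\title[Duality in the Kummer flat topology]{Arithmetic duality in the Kummer logarithmic flat topology}
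\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local and global duality theorems for the Kummer flat cohomology of arithmetic curves. The coefficients are arbitrary finite logarithmic groups in the sense of Kato: their order need not be invertible, and they need not be representable. The boundary of a log curve satisfies Tate duality by itself, and a ring of integers with a log structure at finitely many primes satisfies Poincar\'e--Lefschetz duality relative to this boundary. By gluing we obtain Poincar\'e duality for semistable curves over finite fields, which fails in the classical flat topology.
\end{abstract}

\maketitle

\section*{Notation and conventions}
All group schemes are commutative. For a noetherian fs log scheme $X$, let $X_{\mr{kfl}}$ be its Kummer flat site \cite{kat1}. Let $\fin(X)$ be the category of abelian sheaves on $X_{\mr{kfl}}$ that are \emph{locally} represented by finite locally free group schemes with the log structure of the base. This is the category $(\mr{fin}/X)_f$ of \cite{kat2}. An object is \emph{classical} if it is such a group scheme over $X$ itself. The Cartier dual of $G$ is $G^D=\mc Hom(G,\Gm)$. The Cartier pairing takes values in $\mu:=\varinjlim\mu_n$.

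We write $\mc X_m$ for the $m$-th root stack of $X$. By Lemma \ref{lemA}, the objects of $\fin(X)$ are the finite locally free groups over the stacks $\mc X_m$, and
$$H^i(X,G):=H^i_{\mr{kfl}}(X,G)=\varinjlim_mH^i_{\mr{fl}}(\mc X_m,G).$$
Cohomology of a scheme or stack without log structure is flat cohomology.

Suppose that $X$ is a Dedekind scheme with the log structure defined by a finite set $S$ of closed points. The \emph{boundary} $\partial X$ is the system of the reduced preimages $\partial\mc X_m\subset\mc X_m$ of $S$. We put $H^i(\partial X,G)=\varinjlim_m H^i(\partial\mc X_m,G)$, and we let $\fin(\partial X)$ consist of the finite locally free groups over the $\partial\mc X_m$. The boundary is not the log scheme $S$, whose root stacks are non-reduced.

A \emph{log trait} is $T=\Spec R$, with the log structure of its closed point $x$, where $R$ is the ring of integers of a non-archimedean local field $K$. The residue field $k$ has characteristic $p$ and $q$ elements. We fix a uniformizer $\pi$ and normalize the valuation by $v(\pi)=1$. Put $R_m=R[\tau]/(\tau^m-\pi)$ and $K_m=R_m[1/\pi]$. Then $\mc T_m=[\Spec R_m/\mu_m]$, and $s:=\partial T$ is the system of the stacks $s_m=B\mu_m$ over $k$.

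Complexes are taken in the derived $\infty$-category of abelian groups, and $\fib$ is the mapping fibre. We put $A^*=\mr{Hom}(A,\Q/\Z)$, with no continuity condition, and $h^i=\#H^i$.

\section*{Introduction}
Kato's Kummer flat topology is the natural setting for degenerating finite flat group schemes and their torsors. In \cite{zha1,zha2}, Zhao compares it in low degrees with the classical flat topology. He then computes the cohomology of $\Gm$ over discrete valuation rings and over rings of integers. Classically, such computations are the first step towards the duality theorems of Tate, Mazur--Roberts and Artin--Mazur--Milne, which make flat cohomology usable in arithmetic. This paper proves the corresponding theorems in the Kummer flat topology.

There are two obstacles. First, the classical statements become false. Over a log trait $H^1(T,\mu_p)$ is all of $K^\times/K^{\times p}$, so it is not orthogonal to $H^1(T,\Z/p)$. Second, $\fin(T)$ is much larger than the category of classical groups. It contains the torsion of semistable abelian varieties \cite{kat2,wz}. It also contains groups whose Lie algebras have parabolic weights with $p$ in the denominator. These remain non-classical after any tame base change, and the comparison theorems do not apply to them. Both obstacles are removed by the boundary $s$, which turns out to behave like a second local field.

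\subsection*{Main results and Outline}
Section \ref{sec1} is local. After preparations in Subsection \ref{subsec1.1}, we treat the boundary in Subsection \ref{subsec1.2} (see Theorem \ref{thm-bd}).

\begin{thm}\label{thm0.1}
There is a canonical isomorphism $\inv_s:H^2(s,\mu)\cong\Q/\Z$. For every $G\in\fin(s)$ and every $i$, the cup product
$$H^i(s,G)\times H^{2-i}(s,G^D)\to\Q/\Z$$
is a perfect pairing of finite groups.
\end{thm}

In Subsection \ref{subsec1.3} we show that a log trait behaves like a cobordism between $\Spec K$ and $s$. Theorem \ref{thm-loc} gives the statement in all degrees, together with an Euler characteristic formula. In degree one it reads as follows.

\begin{thm}\label{thm0.2}
Let $T$ be a log trait of any characteristic, and let $G\in\fin(T)$.
\begin{enumerate}[(1)]
\item The annihilator of $H^1(T,G^D)$ in $H^1(K,G)$ is the kernel of the surjection $H^1(T,G)\to H^1(s,G)$.
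\item The subgroups
$$H^1(T,G)\subset H^1(K,G)\oplus H^1(s,G),\quad H^1(T,G^D)\subset H^1(K,G^D)\oplus H^1(s,G^D)$$
are exact annihilators for the pairing defined by $\inv_K-\inv_s$.
\end{enumerate}
\end{thm}

Section \ref{sec2} is global. Let $F$ be a global field. Let $X$ be the spectrum of its ring of integers, or its smooth projective curve, with the log structure of a finite set $S$ of closed points. With Tate cohomology at the real places, put
$$\RG_c(X,G)=\fib\Big(\RG(X,G)\to\RG(\partial X,G)\oplus\bigoplus_{v\text{ real}}R\hat\Gamma(F_v,G)\Big).$$
Our main theorem is proved in Subsection \ref{subsec2.1} (see Theorem \ref{thm-gl}).

\begin{thm}\label{thm0.3}
There is a canonical isomorphism $H^3_c(X,\mu)\cong\Q/\Z$. For every $G\in\fin(X)$ and every $i$, the cup product
$$H^i_c(X,G)\times H^{3-i}_{\mr{kfl}}(X,G^D)\to\Q/\Z$$
is a perfect pairing of finite groups.
\end{thm}

In Subsection \ref{subsec2.2} we glue curves along their boundaries (see Theorem \ref{thm-ss}). Let $Z$ be a proper connected semistable log curve, with split nodes, over the standard log point of a finite field $k$. Let $Z_n$ be its base change to the log point $(\Spec k,\frac1n\N)$. Put $H^i(Z_\infty,G)=\varinjlim_nH^i_{\mr{kfl}}(Z_n,G)$.

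\begin{thm}\label{thm0.4}
We have $H^3(Z_\infty,\mu)\cong\Q/\Z$. For all $n$ and $i$ and every $G\in\fin(Z_n)$, the cup product
$$H^i(Z_\infty,G)\times H^{3-i}(Z_\infty,G^D)\to\Q/\Z$$
is a perfect pairing of finite groups.
\end{thm}

Section \ref{sec3} contains examples. The models of $\mu_p$ in $\fin(T)$ realize the steps of the unit filtration that classical models miss. We also decide the alternative left open in the last remark of \cite[\S3]{zha1}. Throughout the paper residue fields are finite and the base has dimension one.

\subsection*{History}
Duality over local fields is due to Tate and Shatz \cite{sha}. Its integral form is due to Mazur--Roberts \cite{mr} and Milne \cite{mil}. The global theorem is due to Artin, Mazur and Milne \cite{am,mil}, with a complete account by Demarche--Harari \cite{dh}. We use these results, and recall them as (D1)--(D3) below. Counting points on a smooth resolution is the method of \cite{mr}. Haar measures replace counting in characteristic $p$, as in \v Cesnavi\v cius \cite{ces2}, who follows Oesterl\'e.

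For coefficients of invertible order, log \'etale duality goes back to Nakayama \cite{nak}, and Theorems \ref{thm0.1}--\ref{thm0.3} reduce at once to the classical theorems. Kummer flat cohomology of Dedekind schemes with classical coefficients is studied in \cite{gil,zha1,zha2}. Mehidi \cite{meh} proves purity for linearly reductive torsors. The passage to root stacks is due to Talpo--Vistoli \cite{tv}. We know of no earlier arithmetic duality theorem in the Kummer flat topology at the residue characteristic.

\subsection*{Ideas of the proofs}
A simple group over $s$ is \'etale, or of multiplicative type, or a twist of $\alpha_p$ by a line bundle. Theorem \ref{thm0.1} is checked in each case. The twists of $\alpha_p$ have cohomology exactly when the line bundle has order $p$, which has no analogue over a finite field.

In Theorem \ref{thm0.2}(1) one inclusion is formal. Let $\delta(G)$ be its index. The group $G$ becomes classical over some $R_m$. But $K_m/K$ may be wild or inseparable, so the classical theorem cannot be descended by taking invariants. We instead express $\delta(G)$ by volumes. Three terms appear: a determinant $\nu$ of the Lie complex, a correction from its parabolic weights, and the Euler characteristic of the boundary. The last two cancel once $G$ and $G^D$ are taken together (see Lemma \ref{lem-key}).

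\begin{lem}[Key Lemma]
The product $\delta(G)\nu(G)\nu(G^D)$ depends only on the generic fibre of $G$ and on the volume forms chosen over $K$.
\end{lem}

Determinants commute with every base change, so this lets us test the equality $\delta(G)=1$ over $R_m$. Theorems \ref{thm0.3} and \ref{thm0.4} then follow as duality for manifolds does, by gluing along boundary components.

\section{Local duality}\label{sec1}
In this section $T$ is a log trait. We put
$$\RG_c(T,G)=\fib(\RG(T,G)\to\RG(s,G)),\quad \RG_x(T,G)=\fib(\RG(T,G)\to\RG(K,G)).$$

Every finite locally free group $G$ has the B\'egueri resolution
\begin{equation}\label{eq-beg}
0\to G\to H_0\to H_1\to0
\end{equation}
by smooth affine groups, where $H_0$ is the Weil restriction of $\Gm$ from $G^D$ \cite[III.A.5]{mil}. It commutes with base change, so it exists over stacks. We use two classical theorems.

\begin{enumerate}
\item[(D1)] Let $G$ be finite over $K$. Then $H^i(K,G)$ is finite for $i=0,2$ and zero for $i>2$. Give $H^1(K,G)=H_1(K)/H_0(K)$ the quotient topology. Cup product and $\inv_K$ make $H^i(K,G)$ and $H^{2-i}(K,G^D)$ Pontryagin dual. If $\#G\neq0$ in $K$, then $h^0h^2/h^1=q^{-v(\#G)}$. See \cite[I.2.3, I.2.8, III.6.10]{mil}, and \cite{ces1} for the topology.
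\item[(D2)] Let $G$ be finite flat over $R$. Then $H^1_{\mr{fl}}(R,G)$ and $H^1_{\mr{fl}}(R,G^D)$ are exact annihilators in (D1). See \cite[III.1.4, III.7.1]{mil}.
\end{enumerate}

\subsection{Smooth groups}\label{subsec1.1}
A vector bundle $E$ on $\mc T_m$ is a free $\Z/m$-graded $R_m$-module. It is therefore a sum of line bundles $\mc O(a_i)=\pi^{-a_i}\mc O$ with $a_i\in\frac1m\Z$. We have $\mc O(a+1)\cong\mc O(a)$, and $a\mapsto\mc O(a)|_s$ identifies $\Q/\Z$ with $\Pic(s)$. We call $a$ the \emph{weight}, and write $\langle a\rangle$ for its representative in $(0,1]$. The number
$$w(E)=\sum_i\langle a_i\rangle$$
depends only on $E|_s$. It defines an additive function of vector bundles on $s$.

For a smooth affine group $H$ over $\mc T_m$, put
$$H^+=H(K)\cap\ker(H(R_m)\to H(k))\subset H(K_m).$$
This is a compact open subgroup of $H(K)$. It does not change when $m$ is replaced by a multiple. For example $\mc O(a)^+=R$ if $0<a\leq1$.

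A non-zero $\omega\in\det E_K^\vee$ defines a Haar measure on $E_K$, with the convention $\vol(R)=1$. Put $\|E\|=q^{-v(\omega(e))}$, where $e$ generates $\det E$ over $R_m$. Splitting $E$ into line bundles gives
\begin{equation}\label{eq-vol}
\vol(E^+)=q^{-w(E)}\|E\|.
\end{equation}

Part (1) of the next lemma is a variant, for non-classical coefficients, of the Key Lemma of \cite{zha1}.

\begin{lem}\label{lem-sm}
Let $H$ be a smooth affine group over $\mc T_m$.
\begin{enumerate}[(1)]
\item The fibre of $\RG(\mc T_m,H)\to\RG(s_m,H)$ is $H^+$, in degree $0$. Hence $\RG_c(T,H)=H^+$.
\item For the measures defined by one invariant volume form on $H_K$, we have $\vol(H^+)=\vol((\Lie H)^+)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The \v Cech nerve of $\Spec R_m\to\mc T_m$ has terms $\Spec B_j=\Spec R_m\times\mu_m^j$. Each $B_j$ is a finite product of complete local rings. By smoothness and \cite[Thm.~11.7]{gro}, the map $H^i(B_j,H)\to H^i(B_j/\tau,H)$ is surjective for $i=0$ and bijective for $i>0$. So the fibre is the complex with terms $\ker(H(B_j)\to H(B_j/\tau))$.

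This complex is complete for the filtration by congruence subgroups. Its graded pieces are the \v Cech complexes of the vector bundles $\Lie H\otimes(\tau^a)/(\tau^{a+1})$ on $s_m$, for $a\geq1$. They have no higher cohomology, because $\mu_m$ is diagonalizable. Hence the complex is exact in positive degrees. Its $H^0$ is $H^+$, by descent along $K_m/K$ and flatness of $B_1$ over $R$.

(2) Let $J$ be the augmentation ideal of $H$. Choose a $\mu_m$-equivariant linear section of $J\to J/J^2$. It defines a morphism $\lambda:H\to\Lie H$ over $\mc T_m$ which preserves the zero sections and whose derivative along them is the identity. Thus $\lambda$ identifies the formal completions along the zero sections. It is therefore bijective on the points with values in $B_0$ or $B_1$ that vanish modulo $\tau$. Taking equalizers gives a bijection $H^+\to(\Lie H)^+$. The Jacobian of $\lambda$ for the invariant forms is $1$ modulo $\tau$ at these points, so the bijection preserves measures.
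\end{proof}

\begin{cor}\label{cor-fin}
Let $G\in\fin(T)$.
\begin{enumerate}[(1)]
\item We have $\RG_c(T,G)=[H_0^+\to H_1^+]$, in degrees $0$ and $1$. Hence the map $H^i(T,G)\to H^i(s,G)$ is surjective for $i=1$ and bijective for $i\geq2$.
\item The map $H^i(T,G)\to H^i(K,G)$ is bijective for $i=0$ and injective for $i=1$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from (\ref{eq-beg}). For (2), note that $G$ and its torsors are finite over the normal stack $\mc T_m$. So their generic sections extend uniquely.
\end{proof}

\subsection{The boundary}\label{subsec1.2}
\begin{lem}\label{lem-gm}
Let $m$ be a power of $p$. Over $\bar k$ we have $H^i(B\mu_m,\Gm)=0$ for $i\geq2$.
\end{lem}
\begin{proof}
Let $\mu_m$ act on $\PP^1$ by scaling, and let $f:\mc P=[\PP^1/\mu_m]\to B\mu_m$ be the projection. Fix $i\geq2$.

The scheme $\mu_m^j$ is Artin local with residue field $\bar k$. So $H^b(\PP^1\times\mu_m^j,\Gm)$ is $\Gm(\mu_m^j)$ for $b=0$, is $\Z$ for $b=1$, and is zero for $b\geq2$. Consider the \v Cech spectral sequence of $\PP^1\to\mc P$. Its row $0$ computes $H^*(B\mu_m,\Gm)$, and its row $1$ is the constant cosimplicial group $\Z$. Hence $f^*:H^i(B\mu_m,\Gm)\to H^i(\mc P,\Gm)$ is surjective.

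The stack $\mc P$ is also the $m$-th root stack of its coarse space $\PP^1$ along $\{0,\infty\}$. The higher direct images of $\Gm$ on the \'etale site of the coarse space are supported at these two points. By the Key Lemma of \cite{zha1}, their stalks are the higher cohomology groups of the fibre $[\Spec(\bar k[\tau]/\tau^m)/\mu_m]$. Filtering by powers of $\tau$, as in Lemma \ref{lem-sm}, identifies these with the groups of $B\mu_m$. Since $H^r(\PP^1,\Gm)=0$ for $r\geq2$, restriction to $0$ and $\infty$ gives a surjection $H^i(\mc P,\Gm)\to H^i(B\mu_m,\Gm)^2$.

Both points are sections of $f$. So the diagonal map of $H^i(B\mu_m,\Gm)$ is surjective, and the group is zero.
\end{proof}

Let $\Gamma$ be the tame Galois group of $K$, and let $I\subset\Gamma$ be the inertia group. The maximal tame extension of $K$ defines a $\Gamma$-cover of $T$. Its restriction to $s$ is the system $\bar s$ of the stacks $B\mu_{p^r}$ over $\bar k$. By Lemma \ref{lem-gm}, the groups $H^i(\bar s,\Gm)$ are $\bar k^\times,\Q_p/\Z_p,0,\dots$. Taking cohomology of $I$ gives $\bar k^\times,\Q/\Z,0,\dots$. Taking cohomology of $\Gamma/I=\hat\Z$ then gives
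$$H^i(s,\Gm)=k^\times,\ \Q/\Z,\ \Q/\Z,\ 0,\ \dots\qquad(i=0,1,2,3,\dots).$$
These groups are torsion, so they are also the groups $H^i(s,\mu)$.

By Corollary \ref{cor-fin}, $H^2(T,\mu)=H^2(s,\mu)\cong\Q/\Z$. Let $\kappa_n\in H^1(T,\mu_n)$ be the class of $\Spec R_n\to\mc T_n$, and let $\chi\in H^1(k,\Z/n)$. The class $\chi\cup\kappa_n$ is killed by $n$. Its image in $\Br K$ is a cyclic algebra of invariant $\pm\chi(\mr{Frob})/n$, with a sign fixed by conventions. So $H^2(T,\mu)\to\Br K$ is bijective on $n$-torsion for every $n$. We define
$$\inv_s:H^2(s,\mu)\xleftarrow{\ \cong\ }H^2(T,\mu)\xrightarrow{\ \cong\ }\Br K\xrightarrow{\inv_K}\Q/\Z.$$

\begin{rmk}\label{rmk-or}
Two $\mu_n$-torsors on $s$ with isomorphic line bundles differ by a class in $H^1(k,\mu_n)$, and $H^2(k,\mu_n)=0$. So $\inv_s$ is determined by the identification $\Pic(s)=\Q/\Z$. A $k$-isomorphism of boundaries that reverses weights changes the sign of $\inv_s$.
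\end{rmk}

For $G\in\fin(s)$ put $w(G)=w(\Lie H_0)-w(\Lie H_1)$. For any two-term smooth resolution, the complex $\Lie H_0\to\Lie H_1$ is dual to the co-Lie complex of $G$ \cite[VII.3.1]{ill}. So $w(G)$ can be computed with any such resolution, and it is additive in short exact sequences. For $G\in\fin(T)$ we put $w(G)=w(G|_s)$.

\begin{thm}\label{thm-bd}
Let $G\in\fin(s)$. The groups $H^i(s,G)$ are finite, and they vanish for $i>2$. The pairings $H^i(s,G)\times H^{2-i}(s,G^D)\to\Q/\Z$ are perfect. Moreover
\begin{equation}\label{eq-chi}
\frac{h^0(s,G)\,h^2(s,G)}{h^1(s,G)}=q^{w(G)+w(G^D)}.
\end{equation}
\end{thm}
\begin{proof}
The statement depends only on $k$, so we may take $K=k((\pi))$. Finite groups over $s_m$ are finite $k$-groups with an action of $\mu_m$. They form an abelian category in which all objects have finite length. By additivity and the five lemma we may assume that $G$ is simple.

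Then the kernel of Frobenius and the image of Verschiebung are each $0$ or $G$. So either $G$ is \'etale, or $G^D$ is \'etale, or both maps vanish. In the last case $G$ has height one and zero $p$-operation. It is then the Frobenius kernel $\alpha_L$ of the vector group $L=\Lie G$, and $L$ has rank one by simplicity. We treat $G$ and $G^D$ together, which leaves three cases.

If $G$ is \'etale, it is given by a finite $\Gamma$-module $M$, and $H^i(s,G)=H^i(\Gamma,M)$. Clearly $w(G)=0$. Also $G^D$ is the kernel of an isogeny of tori split by $\bar s$. Their cocharacter lattices have the same composition factors modulo $p$, so $w(G^D)=0$. In the first two cases the right side of (\ref{eq-chi}) is therefore $1$.

\emph{Case 1: $G$ is \'etale of order prime to $p$.} The module $M$ defines a group over $T$. The maps from $H^i(\Gamma,M)$ to $H^i(s,G)$ and to $H^i(K,M)$ are bijective, and both factor through $H^i(T,M)$. The same holds for $G^D$. Everything now follows from (D1).

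\emph{Case 2: $G$ is \'etale and killed by $p$.} Here $H^i(s,G)=H^i(k,M^I)$ and $G^D=M^\vee\otimes\mu_p$. The Kummer sequence shows that $\RG(\bar s,\mu_p)=\Z/p[-1]$, with generator $\kappa_p$. So cup product with $\kappa_p$ identifies $H^{j-1}(k,(M^I)^\vee)$ with $H^j(s,G^D)$. Up to sign, the pairing becomes the perfect pairing
$$H^i(k,M^I)\times H^{1-i}(k,(M^I)^\vee)\to H^1(k,\Z/p)=\Z/p.$$
Both Euler characteristics are $1$.

\emph{Case 3: $G=\alpha_L$, with $L$ of weight $a$.} Then $G^D=\alpha_{L^{-1}}$. The resolution $0\to\alpha_L\to L\to L^{\otimes p}\to0$ gives $w(G)=\langle a\rangle-\langle pa\rangle$. Now $\langle a\rangle+\langle-a\rangle$ is $2$ if $a=0$ and is $1$ otherwise. Hence $w(G)+w(G^D)$ is $-1$ if $a$ has order exactly $p$, and is $0$ otherwise.

The same resolution gives $\RG(s,G)=[H^0(s,L)\to H^0(s,L^{\otimes p})]$. This complex is zero if $pa\neq0$. It is the Frobenius of $k$ if $a=0$, so it is acyclic. If $a=j/p$ with $p\nmid j$, its only cohomology is $H^1(s,G)=k$. This proves (\ref{eq-chi}).

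It remains to compute the pairing when $a=j/p$. Extend $G$ to the group $\alpha_{\mc O(a)}$ over $T$, whose generic fibre is $\alpha_p$. The class $b\in k=H^1(s,G)$ lifts to the class over $T$ defined by $b\pi^{-j}\in H^0(T,\mc O(j))$. Likewise $b'\in H^1(s,G^D)$ lifts to $b'\pi^j$. On $H^1(K,\alpha_p)=K/K^p$ the pairing is $(f,g)\mapsto\pm\frac1p\mr{Tr}_{k/\mathbb F_p}\mr{Res}(f\,dg)$, see \cite[III, \S6]{mil}. By the definition of $\inv_s$ we obtain
$$\inv_s(b\cup b')=\pm\tfrac1p\mr{Tr}_{k/\mathbb F_p}(jbb'),$$
and this pairing is perfect.
\end{proof}

\subsection{The log trait}\label{subsec1.3}
Let $C=\fib(\RG_c(T,\mu)\to\RG(K,\mu))$. Corollary \ref{cor-fin} shows that the boundary map identifies $\Br K=\Q/\Z$ with $H^3(C)$. The complex $C$ is also the fibre of $\RG(T,\mu)\to\RG(s,\mu)\oplus\RG(K,\mu)$. So the boundary map $H^2(s,\mu)\to H^3(C)$ is $\inv_s$, up to a fixed sign. Cup product gives a pairing
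\begin{equation}\label{eq-pair}
\RG_c(T,G)\otimes\RG_x(T,G^D)\to C\to\Q/\Z[-3].
\end{equation}

Put $H^1_+(G)=\ker(H^1(T,G)\to H^1(s,G))$. If $K$ has characteristic zero, put $\deg G=\frac1m\mr{length}_{R_m}(\omega_G)$, where $\omega_G$ is the module of invariant differentials of $G$ over $R_m$.

\begin{thm}\label{thm-loc}
Let $G\in\fin(T)$.
\begin{enumerate}[(1)]
\item The pairing (\ref{eq-pair}) gives an isomorphism $\RG_c(T,G)\cong\RG_x(T,G^D)^*[-3]$.
\item The annihilator $H^1(T,G^D)^\perp\subset H^1(K,G)$ equals $H^1_+(G)$.
\item The groups $H^1(T,G)$ and $H^1(T,G^D)$ are exact annihilators for $\inv_K-\inv_s$, as in Theorem \ref{thm0.2}(2).
\item If $K$ has characteristic zero, then
$$\frac{h^0(T,G)\,h^2(T,G)}{h^1(T,G)}=q^{w(G^D)-\deg G}.$$
\end{enumerate}
\end{thm}

We need two lemmas for the proof.

\begin{lem}\label{lem-red}
The group $H^1_+(G)$ is contained in $H^1(T,G^D)^\perp$, with finite index $\delta(G)$. Part (1) of Theorem \ref{thm-loc} holds if and only if $\delta(G)=1$. The condition $\delta=1$ is stable under extensions of groups over $\mc T_m$.
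\end{lem}
\begin{proof}
The inclusion holds because $\inv_K=\inv_s$ on $H^2(T,\mu)$. The group $H^1_+(G)$ is the image of $H_1^+$, so it is compact and open in $H^1(K,G)$. It has finite index in $H^1(T,G)$ by Theorem \ref{thm-bd}. Thus $H^1(T,G^D)$ and its annihilator are also compact and open, and $\delta(G)$ is finite.

By Corollary \ref{cor-fin}, Theorem \ref{thm-bd} and (D1), the groups $H^i_c(T,G)$ and $H^{3-i}_x(T,G^D)$ vanish unless $i=0,1$. The long exact sequences give a diagram with exact rows
{\small
$$\xymatrix@C=9pt{
0\ar[r]&H^0_c(T,G)\ar[r]\ar[d]&H^0(K,G)\ar[r]\ar[d]&H^0(s,G)\ar[r]\ar[d]&H^1_c(T,G)\ar[r]\ar[d]^{\theta_G}&H^1_+(G)\ar[r]\ar[d]&0\\
0\ar[r]&H^3_x(T,G^D)^*\ar[r]&H^2(K,G^D)^*\ar[r]&H^2(s,G^D)^*\ar[r]&H^2_x(T,G^D)^*\ar[r]&H^1(T,G^D)^\perp\ar[r]&0.}$$}%
Here we have used $H^0(T,G)=H^0(K,G)$ and $H^2(T,G^D)=H^2(s,G^D)$. The diagram commutes up to sign, by the compatibility of cup products with boundary maps. The second and third vertical maps are bijective, by (D1) and Theorem \ref{thm-bd}. So the first is bijective, and $\theta_G$ is injective with cokernel of order $\delta(G)$.

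Finally, the source of $\theta_G$ is right exact in $G$, and its target is exact in the middle. Hence surjectivity of $\theta$ passes to extensions.
\end{proof}

Choose invariant volume forms on $H_{0,K}$ and $H_{1,K}$, and do the same for $G^D$. These $K$-groups depend only on $G_K$, so the same choices serve for all models of $G_K$. Put
$$\nu(G)=\|\Lie H_1\|/\|\Lie H_0\|.$$
Let $G_{(m)}$ be the pullback of $G$ to the log trait $\Spec R_m$. It is classical. Passing to $R_m$ multiplies the normalized valuation by $m$ and does not change $q$. So, with the same forms,
\begin{equation}\label{eq-bc}
\nu(G_{(m)})=\nu(G)^m.
\end{equation}

Give $G(K)$ the counting measure. The map $H_0(K)\to H_1(K)$ is proper, since $H_0\to H_1$ is finite. So the exact sequence
$$0\to G(K)\to H_0(K)\to H_1(K)\to H^1(K,G)\to0$$
defines a Haar measure on $H^1(K,G)$. By (D1), the product $c=\vol(N)\vol(N^\perp)$ is the same for all compact open subgroups $N\subset H^1(K,G)$. It depends only on $G_K$ and on the forms.

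\begin{lem}[Key Lemma]\label{lem-key}
We have
\begin{equation}\label{eq-key}
\delta(G)\,\nu(G)\,\nu(G^D)=\frac{c}{h^0(K,G)\,h^0(K,G^D)}.
\end{equation}
If $G$ is classical, then $\delta(G)=1$.
\end{lem}
\begin{proof}
Let $W=H_0(K)/G(K)$, viewed as a subgroup of $H_1(K)$. The image of $H_0^+$ in $W$ has volume $\vol(H_0^+)/h^0_c(T,G)$. Its index in $W\cap H_1^+$ is the order of the kernel of $H^1_c(T,G)\to H^1_+(G)$. By the top row of the diagram above, this order is $h^0(s,G)\,h^0_c(T,G)/h^0(K,G)$. Hence
$$\vol(W\cap H_1^+)=\vol(H_0^+)\,h^0(s,G)/h^0(K,G).$$
Now $\vol H^1_+(G)=\vol(H_1^+)/\vol(W\cap H_1^+)$. So Lemma \ref{lem-sm}(2) and (\ref{eq-vol}) give
\begin{equation}\label{eq-plus}
\vol H^1_+(G)=q^{w(G)}\,\nu(G)\,\frac{h^0(K,G)}{h^0(s,G)}.
\end{equation}

Take $N=H^1(T,G^D)^\perp$ in the definition of $c$. We obtain
$$c=\delta(G)\cdot\vol H^1_+(G)\cdot h^1(s,G^D)\cdot\vol H^1_+(G^D).$$
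Insert (\ref{eq-plus}) for $G$ and for $G^D$. The terms that involve the boundary form the product
$$q^{w(G)+w(G^D)}\,\frac{h^1(s,G^D)}{h^0(s,G)\,h^0(s,G^D)},$$
which is $1$ by Theorem \ref{thm-bd}. This proves (\ref{eq-key}).

Suppose that $G$ is classical. Then $w(G)=0$ and $h^0(s,G)=h^0(k,G)=h^1(k,G)$. Lemma \ref{lem-sm} with $m=1$ shows that $H^1_+(G)$ has index $h^1(k,G)$ in $H^1_{\mr{fl}}(R,G)$. So (\ref{eq-plus}) gives $\vol H^1_{\mr{fl}}(R,G)=\nu(G)\,h^0(K,G)$. By (D2), $c$ is the product of this volume and its analogue for $G^D$. Now (\ref{eq-key}) says that $\delta(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loc}]
We first show that $\delta(G)=1$.

Let $K$ have characteristic zero. Choose the forms to correspond under the \'etale map $H_{0,K}\to H_{1,K}$, and likewise for $G^D$. Then $\nu(G)=q^{\deg G}$, the group $H^1(K,G)$ carries the counting measure, and $c=h^1(K,G)$. By (\ref{eq-key}) and (D1),
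$$\delta(G)=q^{\,v(\#G)-\deg G-\deg G^D}.$$
The same formula over $R_m$ gives $\delta(G)^m=\delta(G_{(m)})=1$.

Let $K$ have characteristic $p$. Suppose first that $G_K$ has a classical model $G'$ over $R$. The groups $G_{(m)}$ and $G'_{(m)}$ are classical and have the same generic fibre. Lemma \ref{lem-key} over $R_m$, together with (\ref{eq-bc}), gives $\nu(G)\nu(G^D)=\nu(G')\nu(G'^D)$. Lemma \ref{lem-key} over $R$ then gives $\delta(G)=\delta(G')=1$.

In general, take the schematic closure of a composition series of $G_K$. This filters $G$ by finite flat subgroups over $\mc T_m$. By Lemma \ref{lem-red} we may assume that $G_K$ is simple. If its order is prime to $p$, then $G^D$ is a $\Gamma$-module. In that case $H^1(T,G^D)=H^1(K,G^D)$, as in Case 1 above, and $\delta(G)=1$.

Otherwise $G_K$ is killed by $p$, so Verschiebung vanishes on $G_K$ or on its dual. A finite group with zero Verschiebung is the subgroup of some $\mathbb G_{\mr a}^r$ given by equations $z_i^p=\sum_ja_{ij}z_j$ \cite[\S1]{am}. The substitution $z_i=\pi^{-n}z_i'$ multiplies the $a_{ij}$ by $\pi^{n(p-1)}$. For large $n$ the new equations define a finite flat model over $R$. Dualizing if necessary, we see that $G_K$ has a classical model, and the previous argument applies.

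Thus $\delta(G)=1$ in all cases, which proves (1) and (2). In (3) the two subgroups are orthogonal. Suppose that $(a,b)$ annihilates $H^1(T,G^D)$. After subtracting a lift of $b$ to $H^1(T,G)$, we may assume that $b=0$. Then $a\in H^1_+(G)$ by (2), so $(a,0)$ comes from $H^1(T,G)$. The same argument applies to $G^D$. Part (4) follows from Corollary \ref{cor-fin}, (\ref{eq-plus}) and (\ref{eq-chi}).
\end{proof}

\section{Global duality}\label{sec2}
Both global theorems rest on one formal lemma. For a diagram of complexes $A_\bullet=(A_1\to A_0\leftarrow A_2)$, let $A$ be its homotopy limit. Put $A_j^\circ=\fib(A_j\to A_0)$ for $j=1,2$. There are natural maps $A_j^\circ\to A$. The two resulting maps $A_0[-1]\to A_j^\circ\to A$ agree up to sign.

\begin{lem}\label{lem-glue}
Let $A_\bullet\otimes B_\bullet\to C_\bullet$ be a pairing of such diagrams, and fix a homomorphism $H^3(C)\to\Q/\Z$. Suppose that the induced maps
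$$A_1^\circ\to B_1^*[-3],\qquad A_2\to(B_2^\circ)^*[-3]$$
are isomorphisms. Then $A\to B^*[-3]$ is an isomorphism.
\end{lem}
\begin{proof}
There are fibre sequences of diagrams
\begin{gather*}
(A_1\to A_0\leftarrow0)\longrightarrow A_\bullet\longrightarrow(0\to0\leftarrow A_2),\\
(0\to0\leftarrow B_2^\circ)\longrightarrow B_\bullet\longrightarrow(B_1\to B_0\leftarrow B_0).
\end{gather*}
The termwise tensor product of the two left-hand diagrams is zero. So the pairing induces compatible pairings of each left-hand diagram with the other right-hand diagram. On taking limits we get a morphism from the triangle $A_1^\circ\to A\to A_2$ to the shifted dual of the triangle $B_2^\circ\to B\to B_1$. The five lemma finishes the proof.
\end{proof}

\subsection{Global fields}\label{subsec2.1}
Let $F$, $X$ and $S$ be as in Theorem \ref{thm0.3}, and let $U=X-S$. For $v\in S$, let $T_v$ be the completed log trait at $v$, with boundary $s_v$. Put
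$$\RG_c(U,G)=\fib\Big(\RG(U,G)\to\bigoplus_{v\in S}\RG(F_v,G)\oplus\bigoplus_{v\text{ real}}R\hat\Gamma(F_v,G)\Big).$$
The classical global theorem is the following; see \cite[III.3.2, III.8.2]{mil} and \cite[Thm.~1.1]{dh}.
\begin{enumerate}
\item[(D3)] There is an isomorphism $H^3_c(U,\Gm)\cong\Q/\Z$ which induces the invariant map on $\Br F_v$ for each $v\in S$. For $G$ finite flat over $U$, cup product gives isomorphisms $H^i_c(U,G)\cong H^{3-i}(U,G^D)^*$.
\end{enumerate}
Taking $G=\mu_n$ shows that $H^3_c(U,\mu)=\Q/\Z$.

We also need the excision isomorphism
\begin{equation}\label{eq-exc}
\fib(\RG(X,G)\to\RG(U,G))\cong\bigoplus_{v\in S}\RG_x(T_v,G)\qquad(G\in\fin(X)).
\end{equation}
By \cite[Thm.~5.4.4]{cs}, flat cohomology of a noetherian ring with finite locally free coefficients and supports in an ideal is unchanged by completion at that ideal. Near $v$ we have $\mc X_m=[X_m/\mu_m]$, where $X_m$ is obtained by adjoining an $m$-th root of a local equation of $v$. Apply the theorem to the schemes $X_m\times\mu_m^j$, descend, and pass to the limit over $m$. This gives (\ref{eq-exc}).

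\begin{thm}\label{thm-gl}
There is an isomorphism $H^3_c(X,\mu)\cong\Q/\Z$ which induces $\inv_{s_v}$ on each $H^2(s_v,\mu)$, up to a fixed sign. For $G\in\fin(X)$, the pairings
$$H^i_c(X,G)\times H^{3-i}(X,G^D)\to\Q/\Z$$
are perfect pairings of finite groups.
\end{thm}
\begin{proof}
Define diagrams $A_\bullet$ and $B_\bullet$ by
\begin{gather*}
\fib\Big(\RG(U,G)\to\bigoplus_{v\text{ real}}R\hat\Gamma(F_v,G)\Big)\to\bigoplus_{v\in S}\RG(F_v,G)\leftarrow\bigoplus_{v\in S}\RG_c(T_v,G),\\
\RG(U,G^D)\to\bigoplus_{v\in S}\RG(F_v,G^D)\leftarrow\bigoplus_{v\in S}\RG(T_v,G^D).
\end{gather*}
Let $C_\bullet$ be the first diagram with $\mu$ in place of $G$. By (\ref{eq-exc}), their limits are $A=\RG_c(X,G)$, $B=\RG(X,G^D)$ and $C=\RG_c(X,\mu)$.

The complex $C_2$ lies in degrees $0$ and $1$, by Corollary \ref{cor-fin}. Hence $H^3(C)=H^3(C_1^\circ)=H^3_c(U,\mu)=\Q/\Z$. This trace induces the invariant map on each $\Br F_v$. Up to sign, it therefore induces the traces of (\ref{eq-pair}) on $C_2^\circ$, and so $\inv_{s_v}$ on $H^2(s_v,\mu)$. The two hypotheses of Lemma \ref{lem-glue} are now (D3) and Theorem \ref{thm-loc}(1). Thus $H^i_c(X,G)\cong H^{3-i}(X,G^D)^*$ for all $i$ and all $G$.

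It remains to prove finiteness. By Theorem \ref{thm-bd}, the maps $H^i_c(X,G)\to H^i(X,G)$ have finite kernel and cokernel. If $M$ is an infinite abelian group of finite exponent, then $M^*$ has larger cardinality than $M$. So if $H^i(X,G)$ were infinite, each of $H^i(X,G)$ and $H^{3-i}(X,G^D)$ would have larger cardinality than the other.
\end{proof}

Combining the theorem with the definition of $\RG_c$ gives a Poitou--Tate sequence. All its terms are finite, even in characteristic $p$.

\begin{cor}
Put $P^i=H^i(\partial X,G)\oplus\bigoplus_{v\text{ real}}\hat H^i(F_v,G)$. There is an exact sequence
$$\cdots\to H^i(X,G)\to P^i\to H^{2-i}(X,G^D)^*\to H^{i+1}(X,G)\to\cdots.$$
\end{cor}

\subsection{Semistable curves}\label{subsec2.2}
Let $Z$ be as in Theorem \ref{thm0.4}. Away from the nodes it is strict and smooth over the log point. At a node it is \'etale locally $\Spec k[y,z]/(yz)$, with the diagonal chart $\N\to\N^2$. That a node is split means that both branches are rational over its residue field.

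Let $\mc Y_m$ be the base change of the $m$-th root stack of $Z$ to $(\Spec k,\frac1m\N)$, taken in fs log stacks. It equals $Z$ away from the nodes. At a node it is
$$\big[\Spec\big(k[y^{1/m},z^{1/m}]/(y^{1/m}z^{1/m})\big)/\mu_m\big],$$
where $\mu_m$ acts with opposite weights on the two coordinates. So $\mc Y_m$ is a balanced twisted curve in the sense of \cite{av}.

The stack $\mc Y_{mn}$ maps to the $m$-th root stack of $Z_n$, and the latter maps to $\mc Y_m$ when $m\mid n$. The composites of these maps are the transition maps. So Lemma \ref{lemA} shows that each $G\in\fin(Z_n)$ defines a group over some $\mc Y_m$, and that $H^i(Z_\infty,G)=\varinjlim_mH^i(\mc Y_m,G)$.

Let $X=\coprod X_j$ be the normalization of $Z$, with the log structure of the points above the nodes. The normalization of $\mc Y_m$ is $\mc X_m$. Let $s_e$ be the system of reduced gerbes over a node $e$. The two components of $\partial X$ above $e$ map isomorphically to $s_e$. By Remark \ref{rmk-or}, they define opposite invariant maps on $H^2(s_e,\mu)$.

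\begin{thm}\label{thm-ss}
We have $H^3(Z_\infty,\mu)\cong\Q/\Z$. For $G\in\fin(Z_n)$ the groups $H^i(Z_\infty,G)$ are finite, and $\RG(Z_\infty,G)\cong\RG(Z_\infty,G^D)^*[-3]$.
\end{thm}
\begin{proof}
We claim that $\RG(Z_\infty,G)$ is the limit of the diagram
$$A_\bullet=\Big(\RG(X,G)\to\RG(\partial X,G)\leftarrow\bigoplus_e\RG(s_e,G)\Big).$$
By (\ref{eq-beg}) it suffices to prove this for a smooth affine group $H$ over $\mc Y_m$. By descent we may work with \'etale cohomology of schemes smooth over $\mc Y_m$. On such a scheme, $\mc O$ is the fibre product of the structure sheaves of the normalization and of the nodal locus, over that of the preimage of the nodal locus. Since $H$ is affine, its sheaf of points is the corresponding fibre product. Since $H$ is smooth, restriction from the normalization to that preimage is surjective on \'etale sheaves. Finite direct images are exact, so the claim follows. It implies finiteness, by Theorems \ref{thm-bd} and \ref{thm-gl}.

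Let $B_\bullet$ and $C_\bullet$ be the same diagram for $G^D$ and for $\mu$. There is an exact sequence
$$\bigoplus_eH^2(s_e,\mu)\to\bigoplus_jH^3_c(X_j,\mu)\to H^3(Z_\infty,\mu)\to0.$$
The two invariants at each node are opposite. So, by Theorem \ref{thm-gl}, the first map is the boundary map of the dual graph of $Z$ with coefficients in $\Q/\Z$. The graph is connected. Hence the sum of the traces identifies $H^3(Z_\infty,\mu)$ with $\Q/\Z$.

We apply Lemma \ref{lem-glue}. Its first hypothesis is Theorem \ref{thm-gl} for the curves $X_j$. For the second, choose a branch at each node. This identifies $B_2^\circ$ with $\bigoplus_e\RG(s_e,G^D)[-1]$. It also identifies the trace on $C_2^\circ$ with the sum of the maps $\pm\inv_{s_e}$. So the second hypothesis is Theorem \ref{thm-bd}.
\end{proof}

\begin{rmk}
The analogous statement in the classical flat topology is false. For a split nodal cubic $Z$ we have $H^1_{\mr{fl}}(Z,\Z/p)=(\Z/p)^2$. But $\Pic Z=\Z\times k^\times$ and $H^2_{\mr{fl}}(Z,\Gm)=0$, so $H^2_{\mr{fl}}(Z,\mu_p)=\Z/p$.
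\end{rmk}

\section{Examples}\label{sec3}
\subsection{Groups of order $p$}
Let $T$ be a log trait, and let $j$ be an integer with $0<j<pv(p)/(p-1)$. For a rational number $a>0$, let $\mc G^{(a)}$ be the smooth group with coordinate $z$ whose points are the units $1+\pi^az$; compare \cite{sos}. It depends only on the ideal $(\pi^a)$, so it is defined over a root stack of $T$. The $p$-th power map is an isogeny $\mc G^{(j/p)}\to\mc G^{(j)}$. Its kernel $N_j\in\fin(T)$ has generic fibre $\mu_p$. Its restriction to $s$ is $\alpha_L$, with $L$ of weight $-j/p$. So $N_j$ is classical exactly when $p\mid j$, which is the case treated in \cite{rob}.

Lemma \ref{lem-sm} gives $H^1(T,\mc G^{(j/p)})=H^1(s,L)=0$. Let $U^j$ be the image of $1+\pi^jR$ in $K^\times/K^{\times p}$. Then
$$H^1(T,N_j)=U^j,\qquad H^1_+(N_j)=U^{j+1}.$$
By Theorem \ref{thm-loc} and local class field theory, $H^1(T,N_j^D)$ consists of the characters in $H^1(K,\Z/p)$ of Swan conductor at most $j$. If $p\nmid j$, the $j$-th graded pieces of the two filtrations are the boundary groups $H^1(s,N_j)$ and $H^1(s,N_j^D)$. Both are copies of $k$. Thus Kummer flat cohomology with non-classical coefficients detects the exact size of wild ramification.

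\subsection{Brauer groups}
Let $X$ be as in Subsection \ref{subsec2.1}, with $S\neq\emptyset$. Lemma \ref{lem-sm} gives $\RG_c(T_v,\Z/n)=0$. By Theorem \ref{thm-loc} we get $\RG_x(T_v,\mu_n)=0$. So $\RG(X,\mu_n)=\RG(U,\mu_n)$ for all $n$, by (\ref{eq-exc}). The map $H^1(X,\Gm)\to\Pic U$ is surjective, so the Kummer sequences identify the $n$-torsion of $H^2(X,\Gm)$ with that of $\Br U$.

Zhao \cite[\S3.2]{zha1} constructs an exact sequence
$$0\to H^2_{\mr{fl}}(X,\Gm)\to H^2_{\mr{kfl}}(X,\Gm)\to\bigoplus_{v\in S}\Q/\Z\to\Q/\Z$$
with finite first term, and leaves open whether the last map is zero or surjective. The sequence shows that $H^2_{\mr{kfl}}(X,\Gm)$ is torsion, so it equals $\Br U$. This group has corank $\#S-1$ at every prime. Hence the last map is surjective.

\appendix
\section{}
The following is a form of \cite[Thm.~6.16]{tv}. We include a proof of the version we use.

\begin{lem}\label{lemA}
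Let $X$ be a noetherian fs log scheme.
\begin{enumerate}[(1)]
\item The category $\fin(X)$ is the direct limit of the categories of finite locally free groups over the stacks $\mc X_m$.
\item For a flat affine group $H$ of finite type over some $\mc X_{m_0}$, we have $\RG_{\mr{kfl}}(X,H)=\varinjlim_m\RG_{\mr{fl}}(\mc X_m,H)$, compatibly with cup products.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the fs log schemes over $X$ on which the sections of $M_X/\mc O_X^\times$ become divisible by $m$. They form a covering sieve, and their underlying schemes map canonically to $\mc X_m$. Pullback defines the functor in (1) and a multiplicative map in (2).

Both statements are \'etale local on $X$. So assume that $X$ is affine, with a chart by a sharp fs monoid $P$. Put $X_m=X\times_{\Spec\Z[P]}\Spec\Z[P^{1/m}]$, and let $\Delta_m$ be the Cartier dual of $(P^{1/m})^{\mr{gp}}/P^{\mr{gp}}$. Then $\mc X_m=[X_m/\Delta_m]$. The schemes $X_m\times\Delta_m^r$ form the \v Cech nerve both of $X_m\to\mc X_m$ and of the Kummer flat cover $X_m\to X$. By \cite[Cor.~2.16]{niz}, every Kummer flat cover of $X$ is refined by a classical flat cover of some $X_m$.

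(1) By this refinement and classical flat descent, an object of $\fin(X)$ becomes classical on some $X_m$. Morphisms between classical objects are classical. So its Kummer flat descent datum is a descent datum along $X_m\to\mc X_m$. The same applies to morphisms.

(2) Fix $r$, and put $V_m=X_m\times\Delta_m^r$ and $V=\varprojlim V_m$. An affine $V$-scheme $W$ of finite presentation is the limit of schemes $W_m$ that are strict over $V_m$ and compatible with base change. For a Kummer flat sheaf $\mc F$, put $\Psi\mc F(W)=\varinjlim\mc F(W_m)$. This is a flat sheaf.

The functor $\Psi$ is exact, by the refinement statement applied to the $W_m$. It sends injective sheaves to \v Cech acyclic sheaves, and $\Psi H=H$. Hence
$$\varinjlim_mH^i_{\mr{kfl}}(V_m,H)=H^i_{\mr{fl}}(V,H)=\varinjlim_mH^i_{\mr{fl}}(V_m,H).$$
Comparing the limits of the two \v Cech spectral sequences proves (2).
\end{proof}

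\end{document}
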